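\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\E}{\mathcal E}
\newcommand{\G}{\mathcal G}
\newcommand{\A}{\mathcal A}
\newcommand{\vv}{\mathbf v}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Domain walls as ground states]{\bf Domain walls as ground states of the coupled Gross--Pitaevskii equations with the harmonic potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the ground states of an immiscible two-component Bose--Einstein condensate with equal masses in an isotropic harmonic trap. In every dimension, for every coupling parameter $\gamma>1$ and all sufficiently small values of the Thomas--Fermi parameter $\e$, the ground state is a flat domain wall. Its two components are mirror images of each other in a hyperplane through the center of the trap, and it is unique up to rotations and constant phases. These statements are exact at positive $\e$. As a consequence, the trapped domain wall is orbitally stable in dimensions one, two and three, with no symmetry imposed on the perturbations. The proof compares a ground state with deformations of the exact domain wall, including the boundary layer where the wall meets the edge of the condensate.
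\end{abstract}

\maketitle

\section{Introduction}

Two Bose--Einstein condensates separate when their mutual repulsion exceeds their self-repulsion. The first question about a trapped mixture is what its ground state looks like. For two species with the same mass and self-interaction in a harmonic trap, computations show the components lying side by side, divided by a straight domain wall through the center \cite{MA,NCK}. In the miscible regime the ground state is known to be unique \cite{ANS}. In the immiscible regime the energy is not convex in the densities and the radial symmetry is broken.

Contreras, Pelinovsky and Slastikov \cite{CPS} constructed the trapped domain wall on the line by minimizing the energy under an imposed mirror symmetry. They showed that it is not a minimizer without constraints, and they left higher dimensions open. Orbital stability has been proved for walls without the harmonic trap \cite{ABCP,CPP}. For prescribed masses, Aftalion and Royo-Letelier \cite{AR} and Goldman and Royo-Letelier \cite{GR} derived a weighted isoperimetric problem by $\Gamma$-convergence and concluded that ground states with comparable masses are not radial (see also \cite{GM}). Royo-Letelier \cite{Royo} found a straight interface in the limit of infinite coupling and no self-interaction. These works do not identify the ground state at finite values of the parameters.

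We prove that the ground state with equal masses is exactly the mirror-symmetric domain wall, in every dimension, once the condensate is large enough. Section 1.1 introduces the model and Section 1.2 defines the steady states. The results are stated in Section 1.3. Section 1.4 describes the method and its sources, and Section 1.5 gives the plan of the proofs.

\subsection{The Thomas--Fermi limit}

Fix $d\ge1$ and $\gamma>1$, and let $\e>0$ be small. For $x=(x_1,x')\in\R^d$ we write $r=|x|$ and $\rho=1-r^2$. The steady states $\Psi=(\psi_1,\psi_2)$ solve
\begin{equation}\label{GP}
-\e^2\Delta\psi_j+\big(|x|^2-1+|\psi_j|^2+\gamma|\psi_{3-j}|^2\big)\psi_j=0,\qquad j=1,2.
\end{equation}
They are critical points of
\[
G_\e(\Psi)=\frac12\int_{\R^d}\Big[\e^2|\nabla\Psi|^2-\rho|\Psi|^2+\frac12|\Psi|^4+(\gamma-1)|\psi_1|^2|\psi_2|^2\Big]dx
\]
in the space $\E=\{\Psi\in H^1\cap L^4(\R^d;\mathbb C^2):|x|\Psi\in L^2\}$.

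Let $\eta=\eta_\e$ be the positive decaying solution of $-\e^2\Delta\eta-\rho\eta+\eta^3=0$. It is unique and radial, and it tends to $\sqrt{\rho_+}$ as $\e\to0$ \cite{GaPe,IM}. For real $\Psi=\eta\Phi\in\E$, the splitting of Lassoued and Mironescu \cite{LM} reads
\begin{equation}\label{split}
G_\e(\Psi)=-\frac14\int\eta^4+\e J_\e(\Phi),\qquad J_\e(\Phi)=\int e_\e\,dx,
\end{equation}
where
\[
e_\e=\frac\e2\eta^2|\nabla\Phi|^2+\frac{\eta^4}{\e}W(\Phi),\qquad
W(\Phi)=\frac14(|\Phi|^2-1)^2+\frac{\gamma-1}2\phi_1^2\phi_2^2 .
\]
The zeros of $W$ in the closed positive quadrant are $p_+=(1,0)$ and $p_-=(0,1)$. We use the following facts about the problem without the trap.
\begin{itemize}
\item[(Q1)] Among maps from $\R$ to the quadrant with limits $p_\pm$ at $\pm\infty$, the energy $\int(\frac12|\Phi'|^2+W(\Phi))$ has a minimizer $Q=(q_1,q_2)$. It satisfies $q_2(z)=q_1(-z)$ and $q_1'>0>q_2'$, and it converges exponentially \cite{ABCP}. Its energy is $\sigma:=\int|Q'|^2$.
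\item[(Q2)] The operator $L_0=-\p_z^2+D^2W(Q)$ is nonnegative, and zero is a simple isolated eigenvalue with eigenfunction $Q'$ \cite{ABCP}.
\item[(Q3)] A nonnegative solution of $\Delta\Phi=\nabla W(\Phi)$ in $\R^d$ which tends to $p_\pm$ as $x_1\to\pm\infty$, uniformly in $x'$, is a translate of $Q(x_1)$ \cite[Theorem 1.1 and Corollary 1.2]{FSS}; see also \cite{AS}.
\end{itemize}

\subsection{Ground states and domain wall states}

The masses of the two components are conserved in time. A \emph{ground state} is a minimizer of $G_\e$ on
\[
\mathcal M=\{\Psi\in\E:M(\Psi)=0\},\qquad M(\Psi)=\int\big(|\psi_1|^2-|\psi_2|^2\big)dx .
\]
The set $\mathcal M$ has codimension one away from the origin. It contains the much smaller symmetry class used in \cite{CPS},
\[
\E_s=\{\Psi\in\E:\psi_2(x_1,x')=\psi_1(-x_1,x')\}.
\]

We call a real pair \emph{monotone} if, on each sphere $|x|=r$, the component $\psi_1$ is a nondecreasing function of $x_1$ and $\psi_2$ is a nonincreasing function of $x_1$. In particular it depends only on $x_1$ and $|x'|$. A \emph{domain wall state} is a positive monotone solution of \eqref{GP} in $\E_s$ with $\psi_1\not\equiv\psi_2$. By the strong maximum principle, its interface $\{\psi_1=\psi_2\}$ is the hyperplane $\{x_1=0\}$.

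\subsection{Main results}

\begin{theorem}\label{thm-main}
For every $d\ge1$ and $\gamma>1$ there is $\e_0>0$ such that, for $\e\in(0,\e_0)$, there is exactly one domain wall state $U_\e=(U_1,U_2)$, and the set of ground states is
\[
\mathcal O_\e=\big\{\big(e^{i\alpha_1}U_1(\mathsf Rx),\,e^{i\alpha_2}U_2(\mathsf Rx)\big):\ \alpha_1,\alpha_2\in\R,\ \mathsf R\in O(d)\big\}.
\]
\end{theorem}

The next theorem gives the same conclusion when both particle numbers are prescribed. Up to scaling, this is the problem of \cite{GR} with equal masses.

\begin{theorem}\label{thm-mass}
For every $d\ge1$ and $\gamma>1$ there is $\mathsf N_0$ with the following property. If $\mathsf N\ge\mathsf N_0$, the minimizer of
\[
\mathsf E(\Psi)=\frac12\int_{\R^d}\Big[|\nabla\Psi|^2+|x|^2|\Psi|^2+\frac12|\psi_1|^4+\frac12|\psi_2|^4+\gamma|\psi_1|^2|\psi_2|^2\Big]dx
\]
subject to $\|\psi_1\|_{L^2}^2=\|\psi_2\|_{L^2}^2=\mathsf N$ is unique up to $O(d)$ and constant phases. It is a rescaled domain wall state.
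\end{theorem}

Minimality in $\E_s$ controls only symmetric perturbations. Theorem \ref{thm-main} removes this restriction for the time-dependent system
\begin{equation}\label{time}
i\e\p_t\psi_j=-\e^2\Delta\psi_j+\big(|x|^2-1+|\psi_j|^2+\gamma|\psi_{3-j}|^2\big)\psi_j .
\end{equation}

\begin{theorem}\label{thm-stab}
Let $d\le3$, $\gamma>1$ and $\e\in(0,\e_0)$. For every $\delta>0$ there is $\delta'>0$ such that any solution of \eqref{time} with $\|\Psi(0)-U_\e\|_\E<\delta'$ satisfies $\dist_\E(\Psi(t),\mathcal O_\e)<\delta$ for all $t\in\R$. If $d=1$, the wall is stable modulo the two phases alone.
\end{theorem}

\begin{remark}
The number $\e_0$ is obtained by compactness. We do not claim that it is uniform as $\gamma\to1$ or $\gamma\to\infty$. In particular, the neighborhood of the bifurcation curve of \cite{CPS} is not covered.
\end{remark}

\subsection{Method of the proof}

A $\Gamma$-convergence argument places the interface of a ground state within $o(1)$ of a hyperplane. The main task is to show that the displacement is zero. It could a priori be much larger than the width $\e$ of the wall, or smaller than every power of $\e$. We therefore build barriers by deforming the \emph{exact} wall $U_\e$. Their errors are small relative to the size of the deformation, whatever that size is. The normalized displacement then converges to a solution of a Jacobi equation, and the mass constraint forces this solution to vanish.

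There are two further obstacles. The Jacobi operator has a negative eigenvalue, so it has no maximum principle. We work on two overlapping regions, on each of which it has one. Also, the wall meets the edge of the condensate in a layer of width $\e^{2/3}$, where it has no one-dimensional approximation. There we correct the barrier by a duality argument which uses only the monotonicity of the solution.

The closest uniqueness theorem known to us is that of Guaraco, Marques and Neves \cite{GMN}. It concerns the scalar Allen--Cahn equation near a closed nondegenerate minimal hypersurface, with no constraint and no degenerate weight. Comparison with bent transition profiles is central in the work of Savin \cite{Savin}, and the combination of horizontal and vertical shifts goes back to Fife and McLeod \cite{FM}. We also use polarization as in \cite{BWW}, the Liouville argument of \cite{BCN}, and an isoperimetric inequality of E.~Milman \cite{Milman}.

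\subsection{Organization of the paper}

Section \ref{sec-prelim} collects preliminary estimates. Section \ref{sec-wall} describes the domain wall states and constructs the corrector for the boundary layer. Section \ref{sec-min} shows that ground states are close to a flat wall. Section \ref{sec-barrier} contains the barriers and the key improvement of this closeness (Lemma \ref{lem-improve}). The three theorems are proved in Section \ref{sec-proofs}.

\section{Preliminary estimates}\label{sec-prelim}

We use the quantities
\[
s=\e^{-2/3}\rho,\qquad \ell=\max(\rho,\e^{2/3}),\qquad \omega=\e/\sqrt\ell .
\]
The boundary layer is the region where $s$ is bounded, and $\omega$ is the local width of the wall. Note that $s\to\infty$ implies $\e\to0$. We put $\mu=\min(1,\frac{\gamma-1}2)$, $\vv=(1,-1)$ and $S=\diag(1,-1)$.

For pairs we write $\Psi\succeq B$ if $\psi_1\ge B_1$ and $\psi_2\le B_2$, and $\Psi\succ B$ if both inequalities are strict. Define
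\[
\G_h(B)=-\e^2\Delta B-\rho B+N(B)-hSB,\qquad N_j(B)=\big(B_j^2+\gamma(B_{3-j})_+^2\big)B_j ,
\]
and $L_B=-\e^2\Delta-\rho+DN(B)$. The number $h$ will be the Lagrange multiplier of the constraint. For positive $\Phi$,
\begin{equation}\label{Phi-eq}
\G_h(\eta\Phi)=\eta\big[-\e^2\Delta\Phi-\e^2b\cdot\nabla\Phi+\eta^2\nabla W(\Phi)-hS\Phi\big],\qquad b=\nabla\log\eta^2 .
\end{equation}
The system is competitive. If $\Psi$ is a positive solution of $\G_h(\Psi)=0$, evaluation of the equation of a touching component gives
\begin{equation}\label{touch}
\Psi\succeq B\ \text{near }x\quad\text{and}\quad\G_h(B)(x)\prec0\quad\Longrightarrow\quad\Psi(x)\succ B(x).
\end{equation}

Estimates like (a) below are known in low dimensions \cite{GaPe,IM}. We include a proof that covers every $d$.

\begin{lemma}\label{lem-eta}
The following statements hold for small $\e$.
\begin{itemize}
\item[(a)] We have $\eta\le C\sqrt\ell$ everywhere, $\eta\ge c_R\sqrt\ell$ where $s\ge-R$, and $|\nabla^k(\eta^2-\rho)|\le C_ks^{-3}\rho^{1-k}$ where $s\ge1$.
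\item[(b)] For a small fixed $c_*>0$, the function $\zeta=\eta+c_*\e^{1/3}$ is comparable to $\sqrt\ell$, and
\begin{equation}\label{zeta}
\big(-\e^2\Delta-\rho+(1+\mu)\eta^2\big)\zeta\ge c\,\ell\zeta .
\end{equation}
\item[(c)] If $|h|\le\e$ and $\Psi\in\E$ is a nonnegative solution of $\G_h(\Psi)=0$, then
\[
|\Psi|\le\eta+C|h|\e^{-2/3}\zeta,\qquad \omega^k|\nabla^k\Psi|\le C_k\sqrt\ell\,e^{-c(r-1)_+/\e^{2/3}}\quad(k\ge0).
\]
\end{itemize}
\end{lemma}

\begin{proof}
(a) The Keller--Osserman bound on a ball of radius $\ell$ gives $\eta^2\le C(\ell+\e^2/\ell^2)\le C\ell$. For large $s$, sweeping with multiples of the first Dirichlet eigenfunction of the ball of radius $\rho/8$ gives $\eta\ge c\sqrt\rho$. Harnack's inequality at scale $\e^{2/3}$ extends the lower bound to $s\ge-R$.

After rescaling this ball to unit size, the equation becomes $-s^{-3}\Delta u+u^3=\tilde\rho u$, with $u$ and the smooth function $\tilde\rho$ between two positive constants. The difference between $u$ and a truncation of the formal series $\sqrt{\tilde\rho}+s^{-3}u_1+\cdots$ solves a linear equation whose zeroth-order coefficient is at least $c$. By the maximum principle, a long enough truncation makes it smaller than any given power of $1/s$ on half the ball. Interior estimates complete the proof of (a).

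(b) The left side of \eqref{zeta} equals $\mu\eta^3+c_*\e^{1/3}((1+\mu)\eta^2-\rho)$. For $r\le1$ the first term dominates if $c_*$ is small. For $r\ge1$ we use $\eta^2-\rho\ge c\e^{2/3}$.

(c) Since $\gamma>1$, the function $u=|\Psi|$ satisfies $-\e^2\Delta u-(\rho+|h|)u+u^3\le0$. In particular it is bounded and tends to zero at infinity. By \eqref{zeta}, $\eta+\lambda\zeta$ is a strict supersolution for all $\lambda>C|h|\e^{-2/3}$, and sweeping in $\lambda$ gives the first bound. The second follows by comparison with $C\e^{1/3}e^{-(r-1)/\e^{2/3}}$ in $r\ge1+\e^{2/3}$ and interior estimates.
\end{proof}

The matrices $DN(\eta p_\pm)$ are diagonal with entries $3\eta^2$ and $\gamma\eta^2$. Hence \eqref{zeta} gives a constant $\delta_0>0$ such that, for $|h|\le\e$,
\begin{equation}\label{pure}
(L_B-hS)(\zeta\vv)\succ0\qquad\text{wherever }\min_\pm|B-\eta p_\pm|\le2\delta_0\zeta .
\end{equation}

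The next lemma is the vector form of a well-known scalar fact; see \cite{DKW}.

\begin{lemma}\label{lem-liouville}
Every bounded solution of $-\Delta Y+D^2W(Q(x_1))Y=0$ in $\R^d$ is a multiple of $Q'(x_1)$. If $Q$ is replaced by $p_+$ or $p_-$, every bounded solution is zero.
\end{lemma}

\begin{proof}
The matrices $D^2W(p_\pm)$ are positive definite. The maximum principle for $|Y|^2$ gives the second statement, and exponential decay in $x_1$ in the first case. The function $\int Y\cdot Q'dx_1$ of $x'$ is bounded and harmonic, so it vanishes after we subtract a multiple of $Q'$ from $Y$. By (Q2), the bounded function $\varphi=\int|Y|^2dx_1$ then satisfies $\Delta\varphi\ge c\varphi$. Hence $\varphi=0$.
\end{proof}

\section{Properties of the domain wall states}\label{sec-wall}

Let $P_0=\int_{\R^{d-1}}(1-|x'|^2)_+^{3/2}dx'$, with $P_0=1$ if $d=1$.

\begin{lemma}\label{lem-exist}
The infimum of $J_\e(\Phi)$ over real $\eta\Phi\in\E_s$ is at most $\sigma P_0+o(1)$. For small $\e$ a domain wall state exists.
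\end{lemma}

\begin{proof}
Let $k(x')$ be smooth, positive and constant at infinity. The energy of $Q(k(x')x_1/\e)$ tends to $\frac\sigma2\int_{\{x_1=0\}}(\rho_+k+\rho_+^2/k)$. Letting $k$ decrease to $\sqrt{\rho_+}$ proves the bound.

A minimizer of $G_\e$ in $\E_s$ exists because $\E$ embeds compactly in $L^2$. Replace $\psi_1$ by the spherical cap rearrangement of $|\psi_1|$ about the $x_1$-axis, and $\psi_2$ by the mirror image. By the P\'olya--Szeg\H{o} and Hardy--Littlewood inequalities, this gives a nonnegative monotone minimizer. It solves \eqref{GP}. Its components are not identical, since otherwise $J_\e\ge c/\e$. They are positive by the strong maximum principle.
\end{proof}

From now on $U=\eta\Theta$, with $\Theta=(\theta_1,\theta_2)$, is \emph{any} domain wall state. Lemma \ref{lem-eta}(c) gives $|\Theta|\le1$.

\begin{lemma}\label{lem-wall}
Put $z=x_1/\omega$.
\begin{itemize}
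\item[(a)] We have $|U-\eta p_\pm|/\zeta\to0$ uniformly as $\e\to0$ and $z\to\pm\infty$. Where $|z|\le R$ and $s\ge-R$, both $\theta_j$ lie in $[c_R,1-c_R]$ for small $\e$.
\item[(b)] Uniformly as $s\to\infty$, for $k=0,1,2$ and $i,j\ge2$,
\begin{gather*}
\omega^k\p_1^k\Theta=Q^{(k)}(z)+o(1),\qquad \rho\,\p_j\Theta=-x_j\,zQ'(z)+o(1),\\
\omega\rho\,\p_1\p_j\Theta=-x_j(zQ')'(z)+o(1),\qquad \omega\rho\,\p_i\p_j\Theta=o(1).
\end{gather*}
Moreover, $\rho|z|\,\omega^2|\p_1^2\Theta|\to0$ as $s\to\infty$ and $|z|\to\infty$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) In $\{x_1>0\}$ the function $v=\theta_1-\theta_2$ takes values in $(0,1]$ and satisfies
\begin{equation}\label{v-eq}
-\e^2\nabla\cdot(\eta^2\nabla v)=\eta^4\big(1-|\Theta|^2+(\gamma-1)\theta_1\theta_2\big)v\ge\mu\eta^4(1-v^2)v .
\end{equation}
Consider points with $z\to\infty$ and $\e\to0$. If $s\to-\infty$, then $|U|\le\eta=o(\zeta)$. In the other cases it suffices to show that $v\to1$.

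Suppose that $s\to\infty$. On the ball of radius $R\omega$ about the point, let $\varphi$ be the first Dirichlet eigenfunction of $-\e^2\nabla\cdot(\eta^2\nabla\varphi)=\lambda\eta^4\varphi$, with maximum one. Then $\lambda\le CR^{-2}$, and $\varphi\to1$ at the center. Sweeping with multiples of $\varphi$ in \eqref{v-eq} gives $v\ge(1-\lambda/\mu)^{1/2}\varphi$. Since $R$ is arbitrary, $v\to1$.

Suppose that $s$ is bounded, which is possible with $x_1\to0$ only if $d\ge2$. In that dimension range, monotonicity allows us to assume that $x_1\to0$. Blow up at scale $\e^{2/3}$ in the meridian plane, or on the line if $d=1$. The limit satisfies $\nabla\cdot(\eta_\infty^2\nabla v)\le0$ in the whole plane or line. By the previous case, $(1-\delta-v)_+$ is supported in a set where $s$ is bounded above, and there $\eta_\infty$ is bounded. The logarithmic cutoff argument shows that this bounded subsolution is constant, hence zero. Thus $v\to1$.

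Harnack's inequality at scale $\omega$ now gives the lower bounds on $\theta_j$. The upper bounds follow from $|\Theta|\le1$.

(b) Blow up at scale $\omega$ about points with $s\to\infty$. By (a), (Q3) and the symmetry of $\Theta$, the limit is $Q$ if $z$ is bounded and $p_\pm$ if $z\to\pm\infty$. This proves the first formula.

For $j\ge2$, the function $Y=\p_j\Theta$ satisfies $Y_1=Y_2$ on $\{x_1=0\}$ and
\[
-\e^2\Delta Y-\e^2b\cdot\nabla Y+\eta^2D^2W(\Theta)Y=\e^2\p_jb\cdot\nabla\Theta-\p_j(\eta^2)\nabla W(\Theta).
\]
By Lemma \ref{lem-eta}, the right side is $2x_j\nabla W(\Theta)+o(1)$ as $s\to\infty$. We claim that $\max_{s\ge1}\rho|Y|$ is bounded. If not, the maximum points have $s\to\infty$, because $\rho|Y|\le Cs^{3/2}$. Dividing by the maximum and blowing up, we get a nonzero bounded solution as in Lemma \ref{lem-liouville}. It must be a multiple of $Q'$, which contradicts $Y_1=Y_2$ on $\{x_1=0\}$.

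Hence the blow-ups of $\rho Y$ converge in $C^1_{\rm loc}$. Since $L_0(zQ')=-2Q''=-2\nabla W(Q)$, the same argument identifies the limit as $-x_jzQ'$, or as zero if $|z|\to\infty$. This proves the other three formulas.

Finally, let $|z|$ and $s$ be large and put $\lambda=\min(|z|,s^{3/2})$. On the ball of radius $c\lambda\omega$, the map $\Theta$ is close to $p_\pm$. The maximum principle for $|\Theta-p_\pm|^2$ and interior estimates give $\omega^2|\nabla^2\Theta|\le Ce^{-c\lambda}$ at the center. Since $\rho|z|\le\lambda$, the last statement follows.
\end{proof}

Write $\Theta^a(x)=\Theta(x_1-a,x')$ and $\beta_t=\min(1,t/\e)$. The first formula in (b), with $k=0,1$, implies that
\begin{equation}\label{shift}
\Theta^a-\Theta^{a'}=Q\Big(\frac{x_1-a}\omega\Big)-Q\Big(\frac{x_1-a'}\omega\Big)+o(\beta_{|a-a'|})
\end{equation}
as $\e,a,a'\to0$, uniformly on compact subsets of $\{r<1\}$.

Until the end of the proof of Theorem \ref{thm-main} we work along a sequence $\e\to0$ and pass to subsequences freely. The next lemma allows us to correct an error in the boundary layer at an arbitrarily small cost elsewhere.

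\begin{lemma}\label{lem-layer}
Let $d\ge2$. Given $R,\delta>0$, there are constants $R',C$ and, for small $\e$, smooth maps $P:\R^d\to\R^2$ such that
\[
L_UP\succeq\e\,\big(\mathbf 1_{\{s\le R\}}-\delta\big)\vv,\qquad |\nabla^kP|\le C\e^{(1-2k)/3}\quad(k\le2).
\]
The map $P$ vanishes where $s\ge R'$ and tends to a positive multiple of $\vv$ at infinity.
\end{lemma}

\begin{proof}
In the variables $\xi=\e^{-2/3}(x_1,1-|x'|)$, the maps $\e^{-1/3}U$ converge in $C^\infty_{\rm loc}(\R^2)$ to a positive solution of $-\Delta U_\infty-2\xi_2U_\infty+N(U_\infty)=0$. The coefficients of $\e^{-2/3}L_U$ converge to those of $L_\infty=-\Delta-2\xi_2+DN(U_\infty)$.

Let $Z=\p_{\xi_1}U_\infty$. Then $L_\infty Z=0$, and $Z\succeq0$ because $U$ is monotone. By Lemma \ref{lem-wall}(a), $U_\infty\to\eta_\infty(\xi_2)p_\pm$ as $\xi_1\to\pm\infty$, where $\eta_\infty\ge c$ for $\xi_2\ge0$. Hence $Z\notin L^1(\R^2)$, and $Z\succ0$ by the strong maximum principle.

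We claim that $L_\infty C_c^\infty$ is dense in $C_0(\R^2;\R^2)$. Otherwise the Hahn--Banach theorem and elliptic regularity give a smooth nonzero $Y\in L^1$ with $L_\infty Y=0$. The coefficients of $L_\infty$ are $O(1+|\xi|)$. Local estimates on discs of radius $(1+|\xi|)^{-1/2}$ give $|Y|\le C(1+|\xi|)$, so $\int_{|\xi|<\lambda}|Y|^2\le C\lambda$ for $\lambda\ge1$. The quotients $f_j=Y_j/Z_j$ satisfy
\[
\nabla\cdot(Z_j^2\nabla f_j)=w\,(f_j-f_{3-j}),\qquad w=-2\gamma U_{\infty,1}U_{\infty,2}Z_1Z_2>0 .
\]
Testing with $\chi^2f_j$, where $\chi$ is a cutoff at scale $\lambda$, we obtain
\[
\int\chi^2\Big[\sum_jZ_j^2|\nabla f_j|^2+w(f_1-f_2)^2\Big]\le4\int|Y|^2|\nabla\chi|^2\le\frac C\lambda .
\]
Thus $Y$ is a multiple of $Z\notin L^1$. This contradiction proves the claim.

Now let $\chi\ge0$ be smooth, equal to one on $(-\infty,\frac12]$ and to zero on $[1,\infty)$. Put $P^1=K\chi(s/R_1)\zeta\vv$ with $R_1\ge2R$. The terms of $L_UP^1$ that contain derivatives of $\chi$ are $O(K\e R_1^{-3/2})$. Where $|U-\eta p_\pm|/\zeta$ is small, \eqref{zeta} gives $L_U(\zeta\vv)\succeq c\e\vv$. Choose $K$ and then $R_1$ large. By Lemma \ref{lem-wall}(a),
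\[
L_UP^1\succeq\e\big(\mathbf 1_{\{s\le R\}}-\delta/2-\varphi(\xi)\big)\vv
\]
for some nonnegative $\varphi\in C_c^\infty(\R^2)$ independent of $\e$. By the claim there is $g\in C_c^\infty$ with $|L_\infty g-\varphi\vv|\le\delta/4$. The map $P=P^1+\e^{1/3}g(\xi)$ has the required properties.
\end{proof}

\section{Convergence of the ground states}\label{sec-min}

\begin{lemma}\label{lem-monotone}
For small $\e$, ground states exist. After constant phase changes and an orthogonal transformation, each of them is a positive, monotone, real-analytic solution of $\G_h(\Psi)=0$ for some $h\in\R$.
\end{lemma}

\begin{proof}
Existence follows from the compact embedding $\E\subset L^2$. The minimum is negative by Lemma \ref{lem-exist}, so both components are nonzero. The pair of moduli is also a minimizer. It solves $\G_h=0$, so it is positive and analytic. Hence the phases are constant.

Let $\Psi$ be positive. Take a half-space whose boundary contains the origin, and let $\Psi^*$ be the reflection of $\Psi$ in that boundary. Polarize $\Psi$ by putting the larger value of $\psi_1$ and the smaller value of $\psi_2$ in the half-space. This preserves the masses and all terms of the energy except $\gamma\int\psi_1^2\psi_2^2$, which does not increase. So the polarized pair is a minimizer, and $(\psi_1-\psi_1^*)(\psi_2-\psi_2^*)\le0$. The polarized pair is analytic, so each $\psi_j-\psi_j^*$ has one sign in the half-space. Therefore $\Psi\succeq\Psi^*$ or $\Psi\preceq\Psi^*$ there.

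Choose coordinates in which $\int x(\psi_1-\psi_2)dx$ is a nonnegative multiple of $e_1$. Then the first alternative holds for every half-space that contains $e_1$. This is monotonicity.
\end{proof}

To identify the limiting interface, we regard the unit ball as the Klein model of hyperbolic space.

\begin{lemma}\label{lem-iso}
Let $E$ have locally finite perimeter in $\{r<1\}$, with normal $\nu$, and let $\int_E\rho=\frac12\int\rho_+$. Then
\[
\int_{\p^*E}\rho^{3/2}\sqrt{1-(x\cdot\nu)^2}\,d\mathcal H^{d-1}\ge P_0 .
\]
\end{lemma}

\begin{proof}
We use \cite[Corollary 1.4, Case 1]{Milman}. Let $(X^d,g)$ be a complete manifold with a probability measure $f^{\mathsf n-d}\,d\mathrm{vol}$, where $\mathsf n<0$, and assume that $\mathrm{Ric}-(\mathsf n-d)f^{-1}\nabla^2f\ge(1-\mathsf n)g$. The cited result states that the isoperimetric profile is at least that of half-lines for the probability density proportional to $\cosh^{\mathsf n-1}$ on $\R$.

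The Klein metric has $g^{-1}=\rho(I-x\otimes x)$ and $d\mathrm{vol}=\rho^{-(d+1)/2}dx$. The function $f=\rho^{-1/2}$ is the hyperbolic cosine of the distance to the origin, so $\nabla^2f=fg$. Since $\rho\,dx=f^{-3-d}d\mathrm{vol}$ and $\mathrm{Ric}=-(d-1)g$, the hypothesis holds with $\mathsf n=-3$. The density $\frac34\cosh^{-4}$ is even and log-concave, so its profile at $v$ is at least $\frac32\min(v,1-v)$. By the coarea formula, smooth bounded functions satisfy
\[
\int_{r<1}\rho^{3/2}\sqrt{|\nabla u|^2-(x\cdot\nabla u)^2}\,dx\ge\frac32\inf_c\int_{r<1}|u-c|\rho\,dx .
\]
This extends to $u=\mathbf 1_E$ by smooth approximation in $BV$. The right side is then $\frac34\int\rho_+=P_0$.
\end{proof}

From now on $\Psi=\eta\Phi$ is a positive monotone ground state with multiplier $h$.

\begin{lemma}\label{lem-close}
As $\e\to0$, the following statements hold.
\begin{itemize}
\item[(a)] $h=o(\e)$.
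\item[(b)] For every $\delta>0$, $|\Psi-\eta p_\pm|/\zeta\to0$ uniformly on $\{\pm x_1\ge\delta\}$.
\item[(c)] If $d\ge2$, every nondegenerate compact interval in $(0,1)$ contains radii $r_\e$ such that $\Phi=\Theta^{a}+o(1)$ uniformly on $\{r=r_\e\}$, for some $a\to0$.
\item[(d)] If $d=1$, there is $a\to0$ such that $\phi_1(a)=\phi_2(a)$ and $\Phi=Q((x-a)/\e)+o(1)$ uniformly on $[-\frac12,\frac12]$.
\end{itemize}
\end{lemma}

\begin{proof}
\emph{Step 1: the limit.} Since $\E_s\subset\mathcal M$, Lemma \ref{lem-exist} gives $J_\e(\Phi)\le\sigma P_0+o(1)$. Let $\mathsf d$ be the distance in the quadrant for the length element $\sqrt{2W}|d\Phi|$. Then $\mathsf d(p_-,p_+)=\sigma$, and
\begin{equation}\label{MM}
e_\e\ge\eta^3|\nabla\mathsf d(p_\pm,\Phi)|.
\end{equation}
By the Modica--Mortola argument \cite{FT}, $\Phi\to p_+\mathbf 1_E+p_-\mathbf 1_{E^c}$ in $L^2_{\rm loc}(\{r<1\})$, where $\int_{\p^*E}\rho^{3/2}\le P_0$. By \eqref{split},
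\[
\frac14\int(|\Psi|^2-\rho_+)^2+\frac12\int_{r>1}|\rho||\Psi|^2\le G_\e(\Psi)+\frac14\int\rho_+^2\to0 .
\]
Thus $|\Psi|^2\to\rho_+$ in $L^1(\R^d)$, and the constraint gives $\int_E\rho=\frac12\int\rho_+$. Lemma \ref{lem-iso} forces $x\cdot\nu=0$, so $E$ is a cone. By monotonicity, $E$ is the half-ball $\{x_1>0\}$.

The lower bound from \eqref{MM} is local, and for this $E$ it needs only the derivative $\p_1$. It matches the upper bound, so no energy is lost and
\begin{equation}\label{measure}
e_\e\,dx\rightharpoonup\sigma\rho_+^{3/2}\,\mathcal H^{d-1}|_{\{x_1=0\}},\qquad \e\int\eta^2|\nabla_{x'}\Phi|^2\to0 .
\end{equation}

\emph{Step 2: the multiplier.} As in \cite{LuMo}, we use an inner variation. Let $\chi\ge0$ be a nonzero smooth radial function supported in $\{r<\frac12\}$, and put $\Phi_\lambda(x)=\Phi(x+\lambda\chi(x)e_1)$. A change of variables shows that $J_\e(\Phi_\lambda)$ and $M(\eta\Phi_\lambda)$ are bounded in $C^2$ as functions of small $\lambda$. At $\lambda=0$,
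\[
\frac{dM}{d\lambda}\to2\int_{\{x_1=0\}}\rho\chi>0,\qquad
\Big|\frac{dJ_\e}{d\lambda}\Big|\le C\int_{r<1/2}\big(|x_1|e_\e+\e|\nabla_{x'}\Phi||\p_1\Phi|\big)\to0 .
\]
Since $\e\,dJ_\e/d\lambda=\frac h2\,dM/d\lambda$, this proves (a). It also shows that a small error $M$ in the constraint can be repaired inside $\{r<\frac12\}$ at a cost of at most $C|M|$ in $J_\e$.

\emph{Step 3: energy near the edge.} Let $\mathsf J(y)=\int_{r>1-y}e_\e$. Replace $\Phi$ in $\{r>1-y\}$ by the extension of its trace that is constant along rays. By Lemma \ref{lem-eta}(c), this changes $M$ by $O(y^2)$ if $y\ge\e^{2/3}$. As $y\to0$ and $y\e^{-2/3}\to\infty$, Lemma \ref{lem-eta} gives
\[
\int_{1-y}^\infty\eta^{2k}r^{d-1}dr=\Big(\frac1{k+1}+o(1)\Big)\,y\,\eta^{2k}\big|_{r=1-y},\qquad k=1,2 .
\]
By minimality and Step 2, $\mathsf J\le\frac47y\mathsf J'+Cy^2$ for $C\e^{2/3}\le y\le y_0$. Hence $(y^{-7/4}\mathsf J)'\ge-Cy^{-3/4}$, and $\mathsf J(y)\le Cy^{7/4}$ in this range. A dyadic sum gives $\int_{r>1-y}\ell^{-3/2}e_\e\le Cy^{1/4}$. Together with \eqref{measure}, this yields
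\begin{equation}\label{weighted}
\int_{|x_1|>\delta}\ell^{-3/2}e_\e\to0\qquad\text{for every }\delta>0 .
\end{equation}

\emph{Step 4: proof of} (b). Let $d\ge2$. By \eqref{weighted} and Fubini's theorem, there is a ray from the origin with $x_1/r\in(\delta,2\delta)$ along which
\[
\int_\delta^\infty\ell^{-3/2}e_\e\,dr+\int_{1/4}^{1/2}|\Phi-p_+|\,dr\to0 .
\]
By \eqref{MM}, $\Phi\to p_+$ uniformly on the part of the ray where $r\ge\delta$ and $s\ge-R$. Monotonicity gives $\phi_1\ge1-o(1)$ on $\{x_1\ge3\delta,\ s\ge-R\}$. On this set $|\Phi|\le1+o(1)$ by Lemma \ref{lem-eta}(c), so $\Phi\to p_+$. Where $s\le-R$, both $|\Psi|/\zeta$ and $\eta/\zeta$ are small if $R$ is large. This proves (b) for $p_+$, and the proof for $p_-$ is the same. If $d=1$, we use the two half-lines as rays.

\emph{Step 5: proof of} (c) \emph{and} (d). Let $d\ge2$. By \eqref{measure}, the interval contains a radius with
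\[
\int_{r=r_\e}e_\e\le\sigma\rho^{3/2}|S^{d-2}|r_\e^{d-2}+o(1).
\]
By (b), a meridian of this sphere contains a point where $\phi_1=\phi_2$ and $x_1=a\to0$. Blow up along the meridian at this point, at scale $\omega$. The limit is a monotone profile with energy at most $\sigma$ and equal components at the origin. It therefore joins $p_-$ to $p_+$, and it equals $Q$ by (Q1) and (Q3). Monotonicity makes the convergence uniform, and Lemma \ref{lem-wall}(b) gives (c).

If $d=1$, blow up at any point $a\to0$ with $\phi_1(a)=\phi_2(a)$. The limit has positive finite energy, so it tends to wells at both ends. These are $p_-$ on the left and $p_+$ on the right, since otherwise (b) and \eqref{MM} would give an additional energy $\sigma$. So the limit is $Q$ and carries all the energy. By \eqref{MM}, the convergence is uniform on $[-\frac12,\frac12]$.
\end{proof}

\section{Comparison with deformed domain walls}\label{sec-barrier}

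In this section $d\ge2$. On radial functions, the Jacobi operator of the flat interface is
\[
\A F=-\rho\Big(F''+\frac{d-2}rF'\Big)+3(rF'-F)=-\frac{(r^{d-2}\rho^{3/2}F')'}{r^{d-2}\sqrt\rho}-3F .
\]
Let $r_0^2=\frac{d-1}{d+2}$ and $u=r^2-r_0^2$, so that $\A u=(2d+1)u$. For large $K$ we have $\A(1-Ku^2)>0$ at $r_0$. Hence, for small $\delta$, the functions $F_+=\mp u+\delta(1-Ku^2)$ satisfy
\begin{equation}\label{Fplus}
F_+>0,\qquad \A F_+>0
\end{equation}
on neighborhoods of $[0,r_0]$ and of $[r_0,1]$, respectively.

Use Lemma \ref{lem-close}(c) to choose radii $r_j=r_j(\e)\to\bar r_j$, with $\bar r_1<r_0<\bar r_2$, so close to $r_0$ that \eqref{Fplus} holds on $[0,\bar r_2]$ and on $[\bar r_1,1]$. We treat two cases together:
\[
\begin{array}{llll}
\text{inner case }(\iota=0):&\Omega=\{r\le r_2\},&I=[0,\bar r_2],&r_*=r_2,\\[2pt]
\text{outer case }(\iota=1):&\Omega=\{r\ge r_1\},&I=[\bar r_1,1],&r_*=r_1 .
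\end{array}
\]
We write $\bar r_*=\lim r_*$. A smooth function on $I$ means a smooth radial function on a neighborhood of $\{r\in I\}$. In the outer case we extend it so that it is constant for large $r$, and we keep $F_+$ positive.

\subsection{The deformations}

Fix an even cutoff $\chi(x_1)$, equal to one near zero and supported in $|x_1|<\bar r_1/4$. For $F$ smooth on $I$ and small $\tau$, define $T=T_{\tau,F}=(T_1,T')$ by
\[
T_1=x_1+\chi(x_1)\big[\alpha\,(x_1-\tau F(r))-x_1\big],\qquad
\alpha=\frac{\alpha_0}{\sqrt{1+\tau^2(F'^2-2FF'/r)}},
\]
where
\[
\begin{array}{lll}
T'=x',&\alpha_0=\eta(\tau F(r),x')/\eta(0,x')&\text{in the inner case},\\[2pt]
T'=\sqrt{r^2-T_1^2}\;x'/|x'|,&\alpha_0=1&\text{in the outer case}.
\end{array}
\]
The outer map preserves $r$. In both cases $\{T_1=0\}=\{x_1=\tau F(r)\}$, and $\alpha$ is chosen so that
\begin{equation}\label{eikonal}
|\nabla T_1|^2=k:=\eta^2/(\eta^2\circ T)\qquad\text{on }\{T_1=0\}.
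\end{equation}
We have $T=x+\tau X+O(\tau^2)$ in $C^3$, uniformly in $\e$, where $X=\chi F\,(-1,\ \iota\,x_1x'/|x'|^2)$.

We record two properties of the deformed wall $V=\eta\,(\Theta\circ T)$. On compact subsets of $\{r<1\}$, Lemma \ref{lem-wall}(b) bounds $x_1\p_1\Theta$ near the wall and $\nabla_{x'}\Theta$ everywhere, and the exponential decay in its proof bounds $x_1\p_1\Theta$ elsewhere. Hence, on such sets,
\begin{equation}\label{local}
\Theta\circ T=\Theta^{\tau F(r)}+O(\tau).
\end{equation}
Note that $\tau=o(\beta_\tau)$ as $\e,\tau\to0$.

Next, let $D=\{r<r_0\}$ in the inner case and $D=\{r>r_0\}$ in the outer case. Then
\begin{equation}\label{mass}
\int_D(V_1^2-V_2^2)=-2\tau\int_{D\cap\{x_1=0\}}\rho_+F+o(\tau)\qquad\text{as }\e,\tau\to0 .
\end{equation}
Indeed, $\theta_1^2-\theta_2^2$ is odd and bounded, and it tends to $\operatorname{sgn}x_1$ locally uniformly in $\{r<1,\ x_1\ne0\}$. Changing variables by $T$, we find that the left side equals
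\[
\tau\Big[\int_{\p D}\operatorname{sgn}(x_1)\rho X\cdot\nu-\int_D\operatorname{sgn}(x_1)\nabla\cdot(\rho_+X)\Big]+o(\tau).
\]
The divergence theorem gives \eqref{mass}.

\subsection{The barriers}

In the next lemma there is no relation between $\tau$ and $\e$.

\begin{lemma}\label{lem-barrier}
Let $F$ range over a bounded set in a finite-dimensional space of smooth functions, and let $H$ be a bounded real parameter. Assume that
\[
m:=\tfrac12\big(\sigma\A F+H\sqrt\rho\big)\ge m_0>0\quad\text{on }I .
\]
Then for small $\e,\tau>0$ there is a smooth map $B^0$, continuous in $(F,H,\tau)$ in the uniform norm, such that
\[
\G_{\e\tau H}(B^0)\preceq-c\,\e\tau\vv,\qquad |B^0-V|\le C\e\tau/\ell\qquad\text{in }\Omega .
\]
In the outer case, $B^0$ tends to a negative multiple of $\vv$ at infinity.
\end{lemma}

\begin{proof}
\emph{Step 1: the residual of $V$.} By \eqref{Phi-eq} and the equation for $\Theta$,
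\begin{equation}\label{residual}
\G_0(V)=-\e^2\eta\Big[\sum_{i,j}A_{ij}\,(\p_i\p_j\Theta)\circ T+\sum_j\Lambda_j\,(\p_j\Theta)\circ T\Big],
\end{equation}
where
\[
A_{ij}=\nabla T_i\cdot\nabla T_j-k\delta_{ij},\qquad \Lambda_j=\Delta T_j+b\cdot\nabla T_j-k\,b_j\circ T .
\]
We have $A_{ij}=O(\tau)$, and $A_{11}=O(\tau|T_1|)$ by \eqref{eikonal}. For $s\ge1$ we have $\Lambda_j=O(\tau/\rho)$; in the outer case this uses that $T$ preserves $r$. By Lemma \ref{lem-eta}(a), as $\tau$, $x_1$ and $1/s$ tend to zero,
\begin{align*}
\rho A_{11}/(\tau T_1)&=-2\rho F'/r+2(1-\iota)F+o(1),\\
\textstyle\sum_{j\ge2}x_jA_{1j}/\tau&=-rF'+\iota F+o(1),\\
\rho\Lambda_1/\tau&=-\rho\big(F''+\tfrac{d-1}rF'\big)+2(rF'-F)+o(1).
\end{align*}
Put $z=T_1/\omega$ and insert Lemma \ref{lem-wall}(b) in \eqref{residual}. The three quantities above multiply $zQ''$, $-2(zQ')'$ and $Q'$, respectively, and the remaining terms are $o(\e\tau)$. With $q=rF'-\rho F'/r+(1-2\iota)F$ we obtain
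\begin{equation}\label{expansion}
\G_{\e\tau H}(V)=-\e\tau\big[(\A F)Q'+q\,(Q'+2zQ'')+H\sqrt\rho\,SQ+o(1)\big]
\end{equation}
as $\tau\to0$ and $s\to\infty$. This is uniform in $z$. Indeed, if $z$ is bounded, then $x_1\to0$ and the three expansions apply. If $|z|\to\infty$, then \eqref{residual} is $o(\e\tau)$ by the bounds on $A$ and $\Lambda$ and by Lemma \ref{lem-wall}(b).

\emph{Step 2: the corrector in the bulk.} The functions
\[
Q'-\tfrac\sigma2\vv,\qquad Q'+2zQ'',\qquad SQ-\tfrac12\vv
\]
are orthogonal to $Q'$ and converge exponentially at $\pm\infty$. By (Q2) they equal $L_0w_1$, $L_0w_2$ and $L_0w_3$ for bounded functions $w_j(z)$ with exponentially decaying derivatives. Put
\[
B^1=V+\chi_0(s)\frac{\e\tau}\rho\,w,\qquad w=(\A F)w_1+qw_2+H\sqrt\rho\,w_3,
\]
where the cutoff $\chi_0$ vanishes for $s\le1$ and equals one for $s\ge2$. As $\tau\to0$ and $s\to\infty$, we have $L_V(w/\rho)=L_0w+o(1)$. The terms of $\G_{\e\tau H}(B^1)$ that are nonlinear in $w$ are $O(\e\tau^2s^{-3/2})$, and so is the product of the multiplier with the corrector. By \eqref{expansion},
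\[
\G_{\e\tau H}(B^1)=-\e\tau\,(m\vv+o(1)).
\]
So there is $R$ such that $\G_{\e\tau H}(B^1)\preceq-\frac12m_0\e\tau\vv$ where $s\ge R$, for all small $\tau$ and $\e$. In the inner case we take $B^0=B^1$.

\emph{Step 3: the boundary layer.} In the outer case $V=U\circ T$ and $\rho\circ T=\rho$. Where $s\le R$, Lemma \ref{lem-eta}(c) gives
\[
|\G_0(V)|\le C\e^2\tau\,(|\nabla^2U|+|\nabla U|)\circ T\le C\e\tau .
\]
It follows that $|\G_{\e\tau H}(B^1)|\le K\e\tau$ there, with $K$ depending on $R$. Take $P$ from Lemma \ref{lem-layer} with $\delta=\min(\frac14,\frac{m_0}{8K})$, and put $B^0=B^1-2K\tau P\circ T$. The bounds on $P$ give
\[
\G_{\e\tau H}(B^0)=\G_{\e\tau H}(B^1)-2K\tau(L_UP)\circ T+o(\e\tau)\qquad\text{as }\e,\tau\to0 .
\]
The right side is $\preceq(-K/2+o(1))\e\tau\vv$ where $s\le R$, and $\preceq(-m_0/4+o(1))\e\tau\vv$ elsewhere.
\end{proof}

\begin{lemma}\label{lem-compare}
Let $0<t=t(\e)\to0$ and $h/(\e t)\to H$. Assume that $\Phi=\Theta^a+o(\beta_t)$ uniformly on $\p\Omega$, where $a/t\to\bar a$. Let $F$ be smooth on $I$, with
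\[
\sigma\A F+H\sqrt\rho>0\ \text{ on }I,\qquad F(\bar r_*)>\bar a .
\]
Then, for small $\e$,
\begin{equation}\label{order}
\Psi\succeq\eta\,(\Theta\circ T_{t,F})-C\e t\,\ell^{-1}\vv
\end{equation}
in $\Omega$, outside any fixed neighborhood of $\{r=\bar r_*\}$. If both inequalities for $F$ are reversed, then $\Psi\preceq\eta\,(\Theta\circ T_{t,F})+C\e t\,\ell^{-1}\vv$ there.
\end{lemma}

\begin{proof}
The second statement follows from the first by reflecting $x_1$ and exchanging the components. For $\tau\in[t,\tau_0]$, with $\tau_0$ small and fixed, put
\[
F_\tau=\frac t\tau F+\Big(1-\frac t\tau\Big)F_+,\qquad H_\tau=\frac h{\e\tau}.
\]
By \eqref{Fplus}, Lemma \ref{lem-barrier} applies uniformly to this family. It gives maps $V_\tau$ and $B^0_\tau$ with $\G_h(B^0_\tau)\preceq-c\e\tau\vv$.

\emph{Step 1: ordering on $\p\Omega$.} Let $\chi_*(r)$ be a cutoff supported in a small neighborhood of $\bar r_*$ and equal to one near it. Choose $\kappa>0$ small and then $K_0$ large. On the support of $\chi_*$, the function $w_0=\vv-K_0Q'$ then satisfies
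\[
(\rho L_0-\kappa^2)w_0=(\rho D^2W(Q)-\kappa^2)\vv+K_0\kappa^2Q'\succeq c\vv .
\]
For small $\delta>0$, define
\[
B_\tau=B^0_\tau-\Gamma w_0(z),\qquad \Gamma=\delta\beta_\tau\,\eta\,\chi_*(r)\,e^{-\kappa|r-r_*|/\e}.
\]
Terms that contain derivatives of $\chi_*$ are $O(\beta_\tau e^{-c/\e})=o(\e\tau)$. Hence, as $\e,\tau\to0$,
\[
\G_h(B_\tau)=\G_h(B^0_\tau)-\Gamma\big[(\rho L_0-\kappa^2)w_0+O(\delta)+o(1)\big]+o(\e\tau)\prec0
\]
in the interior of $\Omega$. On $\p\Omega$ we have $c\tau\le\tau F_\tau(r_*)-a\le C\tau$. By \eqref{shift} and \eqref{local},
\[
\Phi-B_\tau/\eta\succeq Q(z+c\tau/\e)-Q(z)+\delta\beta_\tau w_0(z)-o(\beta_\tau)\vv\qquad\text{on }\p\Omega .
\]
Outside a fixed interval of $z$ we have $w_0\succeq\frac12\vv$. On that interval, $Q(z+c\tau/\e)-Q(z)\succeq c'\beta_\tau\vv$. We choose $\delta$, then $\tau_0$, then $\e$ small, and obtain $\Psi\succ B_\tau$ on $\p\Omega$ for all $\tau\in[t,\tau_0]$. In the outer case we also have $\Psi\succ B_\tau$ outside a large ball, which for fixed $\e$ can be taken independent of $\tau$.

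\emph{Step 2: ordering for $\tau=\tau_0$.} Since $F_+>0$, the interface of $V_{\tau_0}$ lies in $\{x_1\ge2c_0\}$ for some $c_0>0$ independent of $\e$. Where $x_1\ge c_0$, Lemma \ref{lem-close}(b) gives $\Psi=\eta p_++o(\zeta)$, while $\eta p_+\succeq V_{\tau_0}$. Where $x_1\le c_0$, Lemma \ref{lem-wall}(a) gives $V_{\tau_0}=\eta p_-+o(\zeta)$, while $\Psi\succeq\eta p_--o(\zeta)\vv$ by Lemma \ref{lem-eta}(c). So the least $\lambda\ge0$ such that
\[
\Psi\succeq B_{\tau_0}-\lambda\zeta\vv\quad\text{in }\Omega
\]
satisfies $\lambda\le C(\delta+\tau_0)+o(1)$, with $C$ independent of $\delta$ and $\tau_0$.

Suppose that $\lambda>0$. By Step 1 there is a contact point in the interior of $\Omega$. If $\min_\pm|V_{\tau_0}-\eta p_\pm|\le\delta_0\zeta$ at this point, then \eqref{pure} gives $\G_h(B_{\tau_0}-\lambda\zeta\vv)\prec0$, contrary to \eqref{touch}. Otherwise Lemma \ref{lem-wall}(a) shows that $|z|\le R$ and $s\ge-R$, with $R$ depending only on $\delta_0$. Then $x_1\ge c_0$ and $\Psi-V_{\tau_0}\succeq(c_R-o(1))\zeta\vv$. This excludes contact if $\delta$ and $\tau_0$ are small. Hence $\lambda=0$.

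\emph{Step 3: sliding.} The set of $\tau\in[t,\tau_0]$ for which $\Psi\succeq B_\tau$ in $\Omega$ is closed and contains $\tau_0$. It is open by \eqref{touch} and Step 1. Thus $\Psi\succeq B_t$. Away from $\p\Omega$ we have $\Gamma=o(\e t)$, and \eqref{order} follows.
\end{proof}

\subsection{The limiting displacement}

Fix $r_3\in(\bar r_2,1)$, and let $\|\cdot\|$ denote the uniform norm on $\{r\le r_3\}$.

\begin{lemma}\label{lem-improve}
Let $0<t\to0$. Assume that $\Phi=\Theta^{a_j}+o(\beta_t)$ uniformly on $\{r=r_j\}$ for $j=1,2$, and that $|a_1|+|a_2|+|h|/\e=O(t)$. Then
\[
|a_1|+|a_2|+|h|/\e+\e\|\Phi-\Theta\|=o(t).
\]
\end{lemma}

\begin{proof}
We may assume that $a_j/t\to\bar a_j$ and $h/(\e t)\to H$.

\emph{Step 1: the equation on each interval.} If $F$ is smooth on $I$, $\A F\ge0$ and $F(\bar r_*)\ge0$, then $F\ge0$. Otherwise $F+\lambda F_+$ has a zero minimum away from $\bar r_*$ for some $\lambda>0$. At this minimum $\A(F+\lambda F_+)\le0$, also if it is at $r=1$. This contradicts \eqref{Fplus}.

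The operator $\A$ is triangular on polynomials in $r^2$, with nonzero eigenvalues $2k(2k+d)-3$, $k\ge0$. By the Frobenius method, $\A F=0$ has a nonzero solution that is smooth on $I$. By the maximum principle, this solution does not vanish at $\bar r_*$. Let $g_k$ be polynomials in $r^2$ which tend uniformly to $-H\sqrt\rho/\sigma$ on $[0,1]$. We can then solve $\A f_k=g_k$ with $f_k$ smooth on $I$ and $f_k(\bar r_*)$ equal to the corresponding $\bar a_j$.

By the maximum principle, $f_k$ converges uniformly. Integrating the divergence form of $\A$ from the endpoint $0$ or $1$, we see that it converges in $C^1(I)$. The limit solves
\begin{equation}\label{Jacobi}
\sigma\A f+H\sqrt\rho=0 .
\end{equation}
For every $\delta>0$ and all large $k$, the two parts of Lemma \ref{lem-compare} apply to $F=f_k\pm\delta F_+$.

\emph{Step 2: matching.} Evaluate the two bounds of the inner case on the sphere $r=r_1$, at $x_1=a_1$. By \eqref{shift} and \eqref{local}, $\bar a_1$ lies between the values of $f_k\pm\delta F_+$ at $\bar r_1$. So the inner solution equals $\bar a_1$ at $\bar r_1$. In the same way, the outer solution equals $\bar a_2$ at $\bar r_2$. The two solutions thus agree at both ends of $[\bar r_1,\bar r_2]$, and by \eqref{Fplus} they agree on this interval. Together they form a solution $f\in C^1([0,1])$ of \eqref{Jacobi} with $f'(0)=0$.

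\emph{Step 3: the constraint.} The error term in \eqref{order} is $O(\e^{1/3}t)$, and $\Psi$ and $V$ are bounded in $L^1$. Hence \eqref{order} implies
\[
\int_D(\psi_1^2-\psi_2^2)\ge\int_D(V_1^2-V_2^2)-o(t).
\]
Add the inner and outer inequalities, and use $M(\Psi)=0$ and \eqref{mass}. Do the same with the reversed bounds. Letting $k\to\infty$ and $\delta\to0$, we obtain $\int\rho f=0$. Here and below, integrals are over the unit ball of $\R^{d-1}$.

\emph{Step 4: $f=0$.} Multiplying \eqref{Jacobi} by $\sqrt\rho f$ and integrating gives
\begin{equation}\label{identity}
\int\rho^{3/2}|f'|^2=3\int\sqrt\rho\,f^2 .
\end{equation}
The polynomial eigenfunctions of $\A+3$ are complete among radial functions in $L^2(\sqrt\rho\,dx')$, and the first nonzero eigenvalue is $2d+4\ge8$. So the left side of \eqref{identity} is at least $8\min_c\int\sqrt\rho\,(f-c)^2$. In this space $f$ is orthogonal to $\sqrt\rho$, and therefore
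\[
\min_c\int\sqrt\rho\,(f-c)^2\ge\frac{(\int\rho)^2}{\int\rho^{1/2}\int\rho^{3/2}}\int\sqrt\rho\,f^2\ge\frac8{3\pi}\int\sqrt\rho\,f^2 .
\]
The last inequality follows from $\int\rho^a=c_d\,\Gamma(a+1)/\Gamma(a+\frac{d+1}2)$ and the log-convexity of the Gamma function. Since $64/(3\pi)>3$, we get $f=0$. Thus $H=\bar a_1=\bar a_2=0$.

We may now apply Lemma \ref{lem-compare} with $F=\pm\delta F_+$. Since $|\nabla\Theta|\le C/\e$ on compact subsets of $\{r<1\}$, it gives $\|\Phi-\Theta\|\le(C\delta+o(1))t/\e$. As $\delta$ is arbitrary, the proof is complete.
\end{proof}

\section{Classification and stability of the ground states}\label{sec-proofs}

\begin{proof}[Proof of Theorem \ref{thm-main}]
By Lemmas \ref{lem-exist} and \ref{lem-monotone}, it suffices to show that, for small $\e$, every positive monotone ground state $\Psi$ equals every domain wall state $U$. Suppose that $\Psi\ne U$ along a sequence $\e\to0$.

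\medskip
\underline{\it Case $d\ge2$.} Let $a_1,a_2$ be given by Lemma \ref{lem-close}(c). Apply Lemma \ref{lem-improve} with
\[
t=\e+|a_1|+|a_2|+|h|/\e,
\]
for which $t\to0$ and $\beta_t=1$. It gives $t=\e+o(t)$. Hence $\|\Phi-\Theta\|\to0$ and $h=o(\e^2)$.

Now put
\[
t=\e\|\Phi-\Theta\|+|h|/\e .
\]
Then $t=o(\e)$, and $t>0$ by analyticity. The function $Y=(\Phi-\Theta)/\beta_t$ satisfies $\|Y\|\le1$, and $|h|/\beta_t\le\e^2$. By \eqref{Phi-eq},
\[
-\e^2\Delta Y-\e^2b\cdot\nabla Y+\eta^2D^2W(\Theta)Y=o(1)\qquad\text{in }\{r<r_3\}.
\]
Blow up at points of the sphere $r=r_j$. Lemma \ref{lem-liouville} and the axial symmetry give $Y=c_jQ'(x_1/\omega)+o(1)$ uniformly on this sphere, for some constant $c_j$. By \eqref{shift}, this means that $\Phi=\Theta^{a_j}+o(\beta_t)$ there, with the new values $a_j=-c_jt/\sqrt{1-r_j^2}$. Lemma \ref{lem-improve} now gives $t=o(t)$, a contradiction.

\medskip
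\underline{\it Case $d=1$.} Take $a$ from Lemma \ref{lem-close}(d). Let $T$ be the inner deformation with $\tau F\equiv a$ and with $\chi$ supported in $(-\frac14,\frac14)$, and let $V=\eta\,(\Theta\circ T)$. The computations \eqref{mass} and \eqref{residual} remain valid and give
\[
M(V)=-2a+o(|a|),\qquad |\G_0(V)|\le C\e|a|\zeta .
\]
For a large fixed $R$, both $\Psi$ and $V$ are within a small multiple of $\zeta$ of $\eta p_\pm$ where $\pm(x-a)\ge R\e$. Put
\[
\lambda=|h|+\e|a|+\max_{|x-a|\le R\e}|\Psi-V| .
\]

Let $\tilde\zeta=\zeta/(\e^{2/3}R_1\varphi(s/R_1))$, where $\varphi$ is smooth and positive, $\varphi(y)=1$ for $y\le1$, and $\varphi(y)=y$ for $y\ge2$. The derivatives of the denominator produce relative errors $O(R_1^{-3})$ in \eqref{zeta}. So, for a large fixed $R_1$, the function $\tilde\zeta$ satisfies \eqref{zeta} with a smaller constant, and it is comparable to $\ell^{-1/2}$. The difference $\Psi-V$ solves a linear system with source $O(\lambda\zeta)$. Where $|x-a|\ge R\e$, its matrix is within a small multiple of $\ell$ of $DN(\eta p_\pm)$. Evaluating this system at a maximum of $\max_j|\psi_j-V_j|/\tilde\zeta$, we obtain
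\begin{equation}\label{one-d}
|\Psi-V|\le C\lambda\,\ell^{-1/2}\qquad\text{on }\R .
\end{equation}
In particular $\lambda>0$, since otherwise $\Psi=V=U$.

Suppose that $\e|a|=o(\lambda)$. Then $h/\lambda\to\bar h$, and $(\Psi-V)(a+\e z)/\lambda$ converges to a bounded solution of $L_0Y=\bar hSQ$. Moreover $Y_1(0)=Y_2(0)$ and $(Y,\bar h)\ne0$. Testing with $Q'$ gives $\bar h=0$. Then $Y$ is a multiple of $Q'$, and the condition at zero gives $Y=0$, which is impossible.

Hence $\lambda\le C\e|a|$, and \eqref{one-d} gives $|\Psi-V|\le C\e^{2/3}|a|$. It follows that $0=M(\Psi)=-2a+o(|a|)$. Thus $a=0$ and $\lambda=0$, a contradiction.
\end{proof}

The remaining proofs use a standard compactness property. If $\e_k\to\e\in(0,\e_0)$, $M(\Psi_k)\to0$ and $\limsup G_{\e_k}(\Psi_k)\le G_\e(U_\e)$, then
\begin{equation}\label{compact}
\dist_\E(\Psi_k,\mathcal O_\e)\to0 .
\end{equation}
Indeed, $\Psi_k$ is bounded in $\E$, so a subsequence converges weakly in $\E$ and strongly in $L^2$. The limit lies in $\mathcal M$. By lower semicontinuity it is a ground state, and each nonnegative term of the energy converges. So the convergence is strong, and Theorem \ref{thm-main} gives \eqref{compact}.

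\begin{proof}[Proof of Theorem \ref{thm-mass}]
If $\Psi(x)=\sqrt\e\,\hat\Psi(x/\sqrt\e)$, then
\[
G_\e(\Psi)=\e^{2+d/2}\Big(\mathsf E(\hat\Psi)-\frac1{2\e}\|\hat\Psi\|_{L^2}^2\Big).
\]
Let $\mathsf N(\e)=\e^{-1-d/2}\|U_1\|_{L^2}^2$. The pairs $\Psi$ for which both components of $\hat\Psi$ have mass $\mathsf N(\e)$ form a subset of $\mathcal M$ that contains $\mathcal O_\e$. So Theorem \ref{thm-main} proves the statement for $\mathsf N=\mathsf N(\e)$. The function $\mathsf N(\e)$ is continuous by \eqref{compact}, and it tends to infinity as $\e\to0$. Hence it takes all large values.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-stab}]
For $d\le3$, the system \eqref{time} is globally well posed in $\E$ and conserves $G_\e$ and both masses \cite[Section 9.2]{Caz}. We follow Cazenave and Lions \cite{CL}. If $\Psi_k(0)\to U_\e$ and $t_k$ are arbitrary times, then $G_\e(\Psi_k(t_k))\to G_\e(U_\e)$ and $M(\Psi_k(t_k))\to0$. By \eqref{compact}, $\dist_\E(\Psi_k(t_k),\mathcal O_\e)\to0$, which proves stability. If $d=1$, the set $\mathcal O_\e$ consists of two disjoint compact phase orbits. By continuity in time, the solution stays near the one that contains $U_\e$.
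\end{proof}

\end{document}
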